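\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A proof of the Halperin-Feng-Sen exponents for densely packed composites with random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical behavior of a planar composite whose circular inclusions are arranged on a lattice and have random radii. At distance $\e$ from the percolation threshold, the permeability is comparable to $\e^{5/2}$ and the elastic moduli of the perforated sheet are $\e^{31/6+o(1)}$. These are the non-universal exponents predicted by Halperin, Feng and Sen. We also obtain the predicted exponent for resistor networks with a sufficiently singular distribution of conductances. The proof is variational. Keller-type functions placed along circuits of wide necks give one bound, and bending fields in a few very narrow necks give the other.
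\end{abstract}

\section{Introduction}

When the inclusions of a composite come close to cutting the matrix apart, its effective properties are decided in the thin necks left between them. In a periodic array the necks are all alike, and the degeneration can be read off from one of them. In a random array necks of every width occur, and the degeneration is described by a critical exponent. We recall what is known in each case.

The periodic case goes back to Keller, who found the conductivity \cite{K63} and the flow resistance \cite{K64} of arrays of nearly touching cylinders. Flaherty and Keller \cite{FK} treated the elastic moduli, for hard inclusions and for holes. Berlyand and Kolpakov \cite{BK} justified a network approximation for non-periodic conductors, and suspensions are treated in \cite{BGN}. Kang and Yu \cite{KY} proved the Flaherty-Keller formula for hard inclusions by constructing matching test functions for a primal and a dual variational principle.

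In the random case, let $\e$ be the distance from the percolation threshold. The conductivity of a planar network of equal resistors is expected to vanish like $\e^{m_0}$, with a universal exponent $m_0\approx1.3$. Kogut and Straley \cite{KS} observed that universality should fail if small conductances are frequent enough. If the conductances are $\delta^m$, where $\delta$ has a positive bounded density near $0$, the conjectured planar exponent is $\max\{m_0,m\}$; see \cite{St,MGM,SJ}.

Halperin, Feng and Sen \cite{HFS,FHS} realized that such distributions arise by themselves in media with random circular holes, which they called Swiss-cheese models. A planar neck of width $\delta$ has hydraulic conductance and bending stiffness of order $\delta^{5/2}$. Together with the lever-arm argument of Kantor and Webman \cite{KW}, this leads to the exponent $5/2$ for the permeability and to $5/2+2\nu=31/6$ for the elastic moduli, where $\nu=4/3$ is the correlation length exponent.

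Rigorous work on transport near the threshold has produced power-law bounds and inequalities between exponents; see \cite[Chapter 11]{Kbook} and \cite{CC}. As far as we know, none of the values above has been proved. In this paper we prove both Halperin-Feng-Sen values for a class of lattice arrays with random radii, with upper and lower bounds that match up to constants. We also prove the conjectured resistor exponent on the triangular lattice for $m>43/18$. The original Swiss-cheese model has Poisson distributed centers and is not covered. We need the arm exponents of the underlying percolation model, and our arrays are chosen so that this model is site percolation on the triangular lattice. The range $m_0<m\le43/18$ is also left open, except for one of the two bounds.

We follow the scheme of \cite{KY}: Keller-type functions are inserted in the primal problem, and explicit fields concentrated in the necks are used in the dual one. The new difficulty is to decide which necks to use. For the primal problem we find circuits whose total resistance is comparable to that of one neck of width $\e$. For the dual problem we find barriers made of boundedly many clusters of holes, in which consecutive clusters face each other across three narrow necks in general position. These triples produce the lever arm.

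It should be said that the idea of reducing transport to critical necks is that of Ambegaokar, Halperin and Langer \cite{AHL}. Counting exceptional sites on an optimal path by four-arm events is familiar from invasion percolation and minimal spanning trees \cite{DSV,GPS2}. We rely on the near-critical theory of \cite{K87,Nolin,GPS} and the exponents of \cite{LSW,SW}.

Section \ref{sec:HFS} describes the composite and states the results. Section \ref{sec:var} contains the variational principles, Section \ref{sec:test} the test functions in a single neck, and Section \ref{sec:circ} the two kinds of circuits. The theorems are proved in Section \ref{sec:proof}.

\section{The Halperin-Feng-Sen exponents}\label{sec:HFS}

Let $\T$ be the triangular lattice generated by $e_1=(1,0)$ and $e_2=(1/2,\sqrt3/2)$. Fix $0<b<r_0$ with $r_0+b<1/2$. The composite has two kinds of inclusions.

Those of the first kind are deterministic, and we call them \emph{pegs}. They form a $\T$-periodic family of pairwise disjoint closed disks. Each peg is externally tangent to the circle $|y-x|=r_0$ for two adjacent, or three mutually adjacent, sites $x\in\T$. We say that it is \emph{attached} to these sites. It does not meet $\overline{B(x,r_0+b)}$ for any other site $x$. We use the following condition with $n=1$ or $n=3$:
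\begin{itemize}
\item[(H$_n$)] for any two adjacent sites, at least $n$ pegs are attached to both.
\end{itemize}
For example, let $r_0=0.45$ and $b=0.04$. Pegs centered at the barycenters of the upward triangles of $\T$ satisfy (H$_1$), and the inclusions then form a honeycomb array. Pegs centered at the barycenters of all triangles and at the midpoints of all edges satisfy (H$_3$).

The inclusions of the second kind are random. Let $U_x$, $x\in\T$, be independent labels, uniform on $[0,1]$. For small $\e>0$ put
\[
p=\half+\e,\qquad \delta_x=b\,(p-U_x),\qquad D_x=\overline{B(x,r_0-\delta_x)}.
\]
Let $D$ be the union of the pegs and the disks $D_x$. The matrix is $\R^2\setminus D$.

A site $x$ is \emph{$t$-open} if $U_x<t$ and \emph{$t$-closed} otherwise. \emph{Open} and \emph{closed} refer to $t=p$. If $x$ is open, a neck of width $\delta_x$ separates $D_x$ from each peg attached to $x$. If $x$ is closed, $D_x$ almost surely overlaps these pegs. Hence $\e=0$ is the percolation threshold of the matrix. Increasing $\e$ shrinks all the $D_x$ at the same rate, so $\e$ is comparable to the excess area fraction of the matrix.

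A random field is \emph{stationary} if it commutes with the translations of $\T$. We write $\la\cdot\ra$ for the expectation of the average over a period cell. The effective properties are defined by the usual cell formulas (see \cite{JKO}). If the matrix is filled with a fluid of unit viscosity, the permeability $\Kbb_*$ is given by
\begin{equation}\label{perm}
\Kbb_*^{-1}V\cdot V=\inf\big\{\la|\nabla u|^2\ra:\ \nabla\cdot u=0,\ \ u=0\mbox{ on }D,\ \ \la u\ra=V\big\},
\end{equation}
where $u\in H^1_{\rm loc}(\R^2)$ is stationary and $\la|u|^2\ra<\infty$. If the matrix has a constant positive definite elasticity tensor $\Cbb$ and the inclusions are holes, the effective tensor $\Cbb_*$ is given by
\begin{equation}\label{elas}
\Cbb_*^{-1}\Sigma:\Sigma=\inf\big\{\la\sigma:\Cbb^{-1}\sigma\ra:\ \nabla\cdot\sigma=0\mbox{ in }\R^2,\ \ \sigma=0\mbox{ on }D,\ \ \la\sigma\ra=\Sigma\big\},
\end{equation}
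where $\sigma$ is stationary, symmetric and square integrable.

For $0<s<1/2$, let $L(s)$ be the least $n\ge1$ such that a lattice rhombus of side $n$ has a $(\half-s)$-open left-right crossing with probability at most $1/4$. Put $L(s)=1$ for $s\ge1/2$. This is the correlation length, and by \cite{K87,SW}
\[
L:=L(\e)=\e^{-4/3+o(1)}.
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\e$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Tensors are compared as quadratic forms. Throughout, $\e$ is sufficiently small.

\begin{theorem}[Halperin-Feng-Sen exponents]\label{thm:HFS}
Under {\rm(H$_1$)},
\begin{equation}
\Kbb_*\asymp\e^{5/2}\,I.
\end{equation}
Under {\rm(H$_3$)},
\begin{equation}
\Cbb_*\asymp\e^{5/2}L(\e)^{-2}\,\Cbb.
\end{equation}
In particular, every eigenvalue of $\Cbb_*$ is $\e^{31/6+o(1)}$ as $\e\to0$.
\end{theorem}

For the resistor network, fix $m>0$ and give the edge $xx'$ of $\T$ the conductance $c_{xx'}=\min\{c_x,c_{x'}\}$, where $c_x=(p-U_x)_+^m$. Up to a normalizing constant, the effective conductivity $c_*$ is given by
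\begin{equation}\label{cond}
c_*|\xi|^2=\inf\ \E\sum_{x\sim0}c_{0x}\,|v(x)-v(0)|^2,
\end{equation}
where $v$ has stationary square integrable increments with $\E[v(x)-v(0)]=\xi\cdot x$.

\begin{theorem}\label{thm:KS}
For every $m>0$ we have $c_*\lesssim\e^m$. If $m>43/18$, then $c_*\asymp\e^m$.
\end{theorem}

\section{Primal-dual variational principle}\label{sec:var}

Both \eqref{perm} and \eqref{elas} can be written in terms of a scalar potential. Let $k\in\{1,2\}$, and let $\xi$ be a vector if $k=1$ and a symmetric matrix if $k=2$. Let $V_k(\xi)$ be the set of random functions $\psi\in H^2_{\rm loc}(\R^2)$ such that
\begin{itemize}
\item $\nabla^k\psi$ is stationary and square integrable, with $\la\nabla^k\psi\ra=\xi$;
\item on each inclusion, $\psi$ is a polynomial of degree less than $k$.
\end{itemize}
The primal problem is
\begin{equation}\label{primal}
\Ecal_k(\xi)=\inf_{\psi\in V_k(\xi)}\la|\nabla^2\psi|^2\ra.
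\end{equation}
The fields in \eqref{perm} are the $u=\nabla^\perp\psi$ with $\psi\in V_1(\xi)$ and $V=\xi^\perp$. The fields in \eqref{elas} are the $\sigma={\rm Cof}\,\nabla^2\psi$ with an Airy function $\psi\in V_2(\xi)$ and $\Sigma={\rm Cof}\,\xi$. So Theorem \ref{thm:HFS} is equivalent to
\begin{equation}\label{goal}
\Ecal_k(\xi)\asymp\e^{-5/2}L^{2k-2}|\xi|^2,\qquad k=1,2.
\end{equation}

The dual principle will be used on a coarse lattice. We measure distances between sites by the maximum norm in the basis $e_1,e_2$, and let $\Lambda_n(x)$ be the set of sites within distance $n$ of $x$, with $\Lambda_n=\Lambda_n(0)$. Let $\ell$ be a large integer and $G$ an event depending only on the labels in $\Lambda_{7\ell}$. A point $z\in2\ell\T$ is \emph{good} if the translate of $G$ by $z$ occurs, and \emph{bad} otherwise. A \emph{bad cluster} is a maximal set of bad points connected by steps of length $2\ell$. Let $Z$ be the total number of points in the bad clusters that meet $\Lambda_{2\ell}$.

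There are at most $C^n$ connected sets of $n$ coarse points containing a given point, and each of them contains at least $n/15^2$ points whose states are independent. Hence there is an absolute constant $\eta_0>0$ such that
\begin{equation}\label{peierls}
\Pb(G)\ge1-\eta_0\quad\Longrightarrow\quad\E Z^4\le C,
\end{equation}
with an absolute constant $C$.

\begin{lemma}[dual principle]\label{lem:dual}
Suppose that $\Pb(G)\ge1-\eta_0$. Let $F$ be a random function on $2\ell\T$ whose increments are square integrable and stationary under the translations of $2\ell\T$, with $\E[F(z)-F(0)]=\xi\cdot z$. Let $G_i$ be the event that $0$ and $2\ell e_i$ are both good. Then
\[
\ell^2|\xi|^2\lesssim\sum_{i=1}^2\E\big[1_{G_i}\,|F(2\ell e_i)-F(0)|^2\big].
\]
\end{lemma}

\begin{proof}
We test against a divergence-free flow that avoids the bad points. Identify $2\ell\T$ with $\Z^2$, with unit vectors $\iota_1,\iota_2$, and put $\nabla_iF(z)=F(z+\iota_i)-F(z)$. Label each unit square by its lower left corner. Call two squares equivalent if they are joined by a chain of squares in which consecutive ones share a bad corner.

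For a unit vector $a$, let $h(z)$ be the mean of $a\cdot z'$ over the class of the square $z$. Then $\tilde h(z)=h(z)-a\cdot z$ is stationary, and $\E\tilde h^2\lesssim1$ by \eqref{peierls}. Set
\[
J_1=h(0)-h(-\iota_2),\qquad J_2=h(-\iota_1)-h(0).
\]
Then $\E J_i^2\lesssim1$, and $J_i=0$ outside $G_i$. By stationarity,
\begin{align*}
\E[J_1\nabla_1F(0)+J_2\nabla_2F(0)]&=a_2\,\E\nabla_1F(0)-a_1\,\E\nabla_2F(0)\\
&\quad+\E\big[\tilde h(0)\big(\nabla_1F(0)+\nabla_2F(\iota_1)-\nabla_1F(\iota_2)-\nabla_2F(0)\big)\big].
\end{align*}
The last term vanishes identically. Since $\E\nabla_iF(0)=2\ell\,\xi\cdot e_i$, a suitable choice of $a$ makes the right-hand side comparable to $\ell|\xi|$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Test functions}\label{sec:test}

Let $x$ be an open site, $\delta=\delta_x$, and $P$ a peg attached to $x$. Let $w_P$ be the point where $P$ touches the circle $|y-x|=r_0$. We use orthonormal coordinates $(\tau,n)$ centered at $w_P$, with the $n$-axis pointing from $x$ to the center of $P$.

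The first function is of Keller type, as in \cite{K63,BK,KY}, smoothed so that it belongs to $H^2$.

\begin{lemma}\label{lem:keller}
For every open site $x$ there is a smooth function $\varphi_x$ that equals $1$ on $D_x$, vanishes on all pegs and outside $B(x,r_0+b)$, and satisfies
\[
\|\varphi_x\|_{H^2(\R^2)}^2\lesssim\delta_x^{-5/2}.
\]
\end{lemma}

\begin{proof}
Let $d_x$ and $d_P$ be the distances to $D_x$ and $P$. Let $\Theta$ be smooth, with $\Theta=1$ on $[0,1/3]$ and $\Theta=0$ on $[2/3,1]$. Let $\varphi^0$ be a fixed cut-off function supported in $B(0,r_0+b)$ and equal to $1$ on $B(0,r_0)$. Put
\[
\varphi_x(y)=\varphi^0(y-x)\prod_{P\text{ attached to }x}\Theta\Big(\frac{d_x(y)}{d_x(y)+d_P(y)}\Big).
\]
This function has the required values, and $|\nabla^j\varphi_x|\lesssim\sum_P(d_x+d_P)^{-j}$ for $j\le2$.

On $B(x,1)$ we have $d_x\ge(n+\delta+c\tau^2)_+$ and $d_P\ge(c\tau^2-n)_+$. Hence $d_x+d_P\gtrsim\delta+\tau^2+|n|$, and
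\[
\int_{B(x,1)}(d_x+d_P)^{-4}\lesssim\int_\R(\delta+\tau^2)^{-3}\,d\tau\lesssim\delta^{-5/2}.\qedhere
\]
\end{proof}

On the dual side we do not need sharp constants, and a pure bending field replaces the singular functions of \cite{KY}. For $\psi\in V_k(\xi)$, let $q_x$ and $q_P$ be the polynomials that agree with $\psi$ on $D_x$ and $P$.

\begin{lemma}\label{lem:bend}
Assume {\rm(H$_1$)} if $k=1$ and {\rm(H$_3$)} if $k=2$. Let $\psi\in V_k(\xi)$. If $x$ is open, $\delta_x$ is small, and $x'$ is a closed neighbor of $x$, then
\[
|q_x(x)-q_{x'}(x)|\lesssim\delta_x^{5/4}\,\|\nabla^2\psi\|_{L^2(B(x,1))}.
\]
\end{lemma}

\begin{proof}
Let $P$ be attached to both $x$ and $x'$. It overlaps $D_{x'}$, so $q_P=q_{x'}$. For a small fixed $c$, the rectangle
\[
\Pi=\{|\tau|<c\sqrt\delta,\ -2\delta<n<\delta\}
\]
has its lower side in the interior of $D_x$ and its upper side in the interior of $P$. We have $n\,\p_n^2\psi=\p_n(n\,\p_n\psi-\psi)$, and $n\,\p_nq-q=-q(\tau,0)$ for affine $q$. Therefore
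\[
\int_\Pi n\,\p_n^2\psi=\int_{|\tau|<c\sqrt\delta}(q_x-q_P)(\tau,0)\,d\tau=2c\sqrt\delta\,(q_x-q_{x'})(w_P).
\]
Since $\int_\Pi n^2\lesssim\delta^{7/2}$, we get
\[
|(q_x-q_{x'})(w_P)|\lesssim\delta^{5/4}\|\nabla^2\psi\|_{L^2(\Pi)}.
\]
For $k=1$ the polynomials are constants and we are done. For $k=2$ we have this bound at three distinct points $w_P$ of a circle. They are not collinear, so they control the affine function $q_x-q_{x'}$ at $x$.
\end{proof}

\section{Circuits}\label{sec:circ}

Let $\ell=KL$, where $K\ge8$ is an integer to be chosen, and let $\Acal=\Lambda_{3\ell}\setminus\Lambda_{2\ell}$. A \emph{circuit} is a simple closed lattice path in $\Acal$ that surrounds $\Lambda_{2\ell}$. A \emph{crossing} is a simple path in $\Acal$ from its inner to its outer boundary. By planar duality, a subset of $\Acal$ contains no circuit if and only if its complement in $\Acal$ contains a crossing.

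For $1\le r<R$, an \emph{arm} from $r$ to $R$ is a path crossing $\Lambda_R\setminus\Lambda_{r-1}$. Let $\pi_1(r,R)$ be the probability of a $\half$-open arm. Let $\pi_4(r,R)$ be the probability of four disjoint arms which are alternately $\half$-open and $\half$-closed. Put $\pi_j(r,R)=1$ if $r\ge R$, and $\pi_j(R)=\pi_j(1,R)$. Besides the Harris and BK inequalities and the Russo-Seymour-Welsh bounds, we use three published facts.

\begin{itemize}
\item[(F1)] For $r\le R\le R'$ and $j=1,4$, we have $\pi_j(r,R')\asymp\pi_j(r,R)\,\pi_j(R,R')$. For every $\kappa>0$,
\[
(r/R)^{\alpha_j+\kappa}\lesssim\pi_j(r,R)\lesssim(r/R)^{\alpha_j-\kappa},\qquad\alpha_1=\tfrac5{48},\quad\alpha_4=\tfrac54 .
\]
See \cite{LSW,SW,Nolin}.
\item[(F2)] For $0<s\le1$, we have $sL(s)^2\pi_4(L(s))\asymp1$. The probability of a $(\half-s)$-open crossing of $\Acal$ is at most $Ce^{-c\ell/L(s)}$, and the same holds for a $(\half+s)$-closed crossing. See \cite{K87} and \cite[Proposition 34, Lemma 39]{Nolin}.
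\item[(F3)] Let $r\le R\le L(s)$. A $(\half+s)$-open arm, or a $(\half-s)$-closed arm, from $r$ to $R$ has probability $\lesssim\pi_1(r,R)$; see \cite[Theorem 27]{Nolin}. The event that there are four disjoint arms from $r$ to $R$, alternately $(\half+s)$-open and $(\half-s)$-closed, has probability $\lesssim\pi_4(r,R)$; see \cite[Lemma 8.4]{GPS}.
\end{itemize}
The constants are uniform in $s$. We refer to the last event as \emph{four arms of level $s$}. The lemma of \cite{GPS} bounds the probability that four alternating arms can be produced by changing the states of the sites with $|U_x-\half|\le s$, and this includes our event.

For $s'\le s$, (F1) and (F2) give $s/s'\asymp(L(s')/L(s))^2\,\pi_4(L(s),L(s'))$. Hence, for every $\kappa>0$,
\begin{equation}\label{Lratio}
1\le L(s')/L(s)\lesssim(s/s')^{4/3+\kappa}.
\end{equation}

Call $x\in\Acal$ a \emph{pinch of level $s$} if $|U_x-\half|\le s$ and there are a circuit and a crossing which meet only at $x$, such that, apart from $x$, one of them is $(\half+s)$-open and the other is $(\half-s)$-closed.

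\begin{lemma}\label{lem:pinch}
Let $\e\le s\le1$ and $r=L(s)$. For $x\in\Acal$ there is an event $E_x$, depending only on the labels in $\Lambda_r(x)$, which occurs whenever $x$ is a pinch of level $s$, and
\[
\sum_{x\in\Acal}\Pb(E_x)\lesssim(\ell/r)^2 .
\]
If $1/\ell\le\theta\le1$, the sum over the sites within distance $\theta\ell$ of the boundary of $\Acal$ is $\lesssim\theta^{1/20}(\ell/r)^2$.
\end{lemma}

\begin{proof}
Let $\rho_x$ be the distance from $x$ to the boundary of $\Acal$, truncated to lie in $[1,r]$. Let $x$ be a pinch. The two halves of the crossing lie on opposite sides of the circuit, so there are four arms of level $s$ around $x$ from $1$ to $\rho_x$. Beyond $\rho_x$, the two halves of the circuit and the longer half of the crossing continue to distance $r$. Let $E_x$ be the event that $|U_x-\half|\le s$ and that all these arms exist.

By the Harris and BK inequalities and (F3), the three outer arms have probability $\lesssim\pi_1(\rho_x,r)^3$. Using independence, (F1), (F2) and $\frac54-\frac{15}{48}<\frac{19}{20}$, we obtain
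\[
\Pb(E_x)\lesssim s\,\pi_4(\rho_x)\,\pi_1(\rho_x,r)^3\lesssim s\,\pi_4(r)\,(r/\rho_x)^{19/20}\lesssim r^{-2}(r/\rho_x)^{19/20}.
\]
There are $O(\ell)$ sites at each distance from the boundary, and $r\le\ell$. Both bounds follow by summation.
\end{proof}

We first construct the circuit for the primal problem.

\begin{lemma}\label{lem:strong}
Let $m>43/18$ and $\eta>0$. There are $K$ and $N$, independent of $\e$, such that with probability at least $1-\eta$ there is an open circuit $\gamma$ with
\[
\sum_{x\in\gamma}(p-U_x)^{-m}\le N\e^{-m}.
\]
\end{lemma}

\begin{proof}
By (F2) and \eqref{Lratio}, we can fix $K$ so that a $(\half+\frac\e2)$-open circuit exists with probability at least $1-\eta/2$. We work on this event. Rank the sites of $\Acal$ by increasing label, and let $\gamma$ be a circuit minimizing $\sum_{x\in\gamma}2^{{\rm rank}(x)}$. Then $\gamma$ is $(\half+\frac\e2)$-open.

Let $x\in\gamma$. The set $(\gamma\setminus\{x\})\cup\{x'\in\Acal:U_{x'}<U_x\}$ contains no circuit, since such a circuit would have a smaller sum. So its complement contains a crossing. This crossing meets $\gamma$ exactly at $x$, and its other sites have labels larger than $U_x$.

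Put $s_j=2^j\e$, and say that $x$ has class $j$ if $j\ge0$ is the least integer with $U_x\ge\half-s_j$. Such a site is a pinch of level $s_j$, and $p-U_x\ge s_j/2$. Moreover, $\gamma$ provides two disjoint open arms around $x$ from $r_j+1$ to $L$, where $r_j=L(s_j)$. These arms are independent of the event $E_x$ of Lemma \ref{lem:pinch}. By the BK inequality and (F3), their probability is $\lesssim\pi_1(r_j,L)^2$.

The expected number of sites of class $j$ on $\gamma$ is therefore at most a constant times
\[
(\ell/r_j)^2\,\pi_1(r_j,L)^2\lesssim(L/r_j)^{43/24+\kappa}\lesssim2^{j(43/18+\kappa')} .
\]
Here we used (F1) and \eqref{Lratio}, and $\kappa,\kappa'>0$ are as small as we wish. Choose $\kappa'<m-43/18$. Then the expectation of $\sum_{x\in\gamma}(p-U_x)^{-m}$ on our event is
\[
\lesssim\e^{-m}\sum_{j\ge0}2^{j(43/18+\kappa'-m)}\lesssim\e^{-m}.
\]
Markov's inequality gives $N$.
\end{proof}

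For $M\ge1$, call a site \emph{$M$-weak} if $\half-M\e\le U_x<p$, and \emph{weak} if it is $1$-weak. An $M$-weak site is open, with $\delta_x\le b(M+1)\e$. The next lemma says that the relevant weak sites are in general position.

\begin{lemma}\label{lem:general}
Fix $K$, $M$ and $\theta_0,\eta>0$. Call $x\in\Lambda_{5\ell}$ marked if it is $M$-weak and there are four arms of level $M\e$ around $x$ from $1$ to $\theta_0\ell$. There is $\theta_1>0$, independent of $\e$, such that with probability at least $1-\eta$ any two marked sites are at distance at least $\theta_1\ell$, and any three span a triangle of area at least $\theta_1\ell^2$.
\end{lemma}

\begin{proof}
The constants in this proof depend on $K$, $M$ and $\theta_0$. Put $r=\min\{\theta_0\ell,L(M\e)\}$. Then $r\asymp\ell$ by \eqref{Lratio}, and $\e\,\pi_4(r)\asymp\ell^{-2}$ by (F1) and (F2).

Let $x,x'$ be marked and at distance $a\le r/4$. Then there are four arms around each of them from $1$ to $a/3$, and four arms around $x$ from $2a$ to $r$. These three events and the two labels are independent. So the probability that $x$ and $x'$ are marked is
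\[
\lesssim\e^2\pi_4(a)^2\pi_4(a,r)\lesssim\e^2\pi_4(a)\,\pi_4(r)\lesssim\ell^{-4}(\ell/a)^{3/2}.
\]
The expected number of marked pairs at distance at most $\theta\ell$ is thus $\lesssim\theta^{1/2}$ for small $\theta$. Fix $\theta$ so that it is at most $\eta/2$.

Three sites at mutual distances at least $\theta\ell$ are all marked with probability at most $C_\theta\ell^{-6}$, by independence in three disjoint boxes. The number of such triples spanning an area less than $\theta_1\ell^2$ is at most $C_\theta(\theta_1+\ell^{-1})\ell^6$. It remains to take $\theta_1\le\theta$ small, and then $\e$ small.
\end{proof}

We now construct the barrier for the dual problem.

\begin{lemma}\label{lem:weak}
Let $\eta>0$. There are $K,N,M$ and $\theta,\theta'\in(0,1)$, independent of $\e$, such that the following hold with probability at least $1-\eta$.
\begin{itemize}
\item[(a)] There is a circuit $\gamma$ made of closed sites and at most $N$ weak sites. No two weak sites are consecutive on $\gamma$, and every maximal closed arc of $\gamma$ has diameter at least $\theta\ell$.
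\item[(b)] Call a connected component of the closed sites in $\Lambda_{7\ell}$ large if its diameter is at least $\theta\ell$. If two distinct large components have a common weak neighbor in $\Lambda_{5\ell}$, then they have three common $M$-weak neighbors in $\Lambda_{5\ell}$ which span a triangle of area at least $\theta'\ell^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We discard six events, each of probability at most $\eta/6$.

By (F2), fix $K$ so that a $(\half-\e)$-closed circuit exists outside the first event. Among these circuits let $\gamma$ have the fewest open sites. Its open sites are weak. Let $x$ be one of them. The union of $\gamma\setminus\{x\}$ and the closed sites of $\Acal$ contains no circuit, by minimality. So there is an open crossing that meets $\gamma$ only at $x$, and $x$ is a pinch of level $\e$.

By Lemma \ref{lem:pinch} and Markov's inequality, we can choose $N$ and $\theta_0$ so that, outside two more events, $\gamma$ has at most $N$ open sites and none of them is within $2\theta_0\ell$ of the boundary of $\Acal$. Each of them then has four arms of level $\e$ from $1$ to $\theta_0\ell$. By Lemma \ref{lem:general} with $M=1$, outside a fourth event their mutual distances are at least $2\theta\ell$, for some fixed $\theta\in(0,1)$. This proves (a).

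Let $X$ be the number of large components. Each of them crosses one of $O(\theta^{-2})$ fixed annuli with radii $\theta\ell/8$ and $\theta\ell/4$. Since $p>\half$, the Russo-Seymour-Welsh bounds show that such an annulus has a closed crossing with probability at most $1-c$. The BK inequality then gives $\E X^2\le C_\theta$.

Condition on the set of open sites. The large components are then determined, and the labels of the open sites are independent and uniform on $[0,p)$. An open site is $M$-weak with probability $\mu=(M+1)\e/p$, which is at most $\half$ for small $\e$. It is weak with probability $2\mu/(M+1)$. Suppose that two distinct large components have exactly $n$ common neighbors in $\Lambda_{5\ell}$; these are necessarily open. The probability that one of them is weak while at most one of the other $n-1$ is $M$-weak is at most
\[
\frac{2n\mu}{M+1}\,(1+n\mu)(1-\mu)^{n-2}\le\frac{8}{M}\,n\mu(1+n\mu)e^{-n\mu}\le\frac CM ,
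\]
whatever $n$ is. So this happens for some pair of large components with probability at most $C\,\E X^2/M$. We fix $M$ large and discard this fifth event.

Finally, let $x\in\Lambda_{5\ell}$ be a common neighbor of two distinct large components. They give two closed arms around $x$ from $1$ to $\theta\ell/4$. These arms are not connected by closed sites in $\Lambda_{\theta\ell/4}(x)$, so two open arms separate them. Thus $x$ has four arms of level $\e$, and hence of level $M\e$. Lemma \ref{lem:general} gives $\theta'$ such that, outside a sixth event, any three such $M$-weak sites span an area of at least $\theta'\ell^2$. This proves (b).
\end{proof}

\section{Proof of Theorems \ref{thm:HFS} and \ref{thm:KS}}\label{sec:proof}

We take for $G$ the event of Lemma \ref{lem:strong} or that of Lemma \ref{lem:weak}, with $\eta=\eta_0$. For each good $z\in2\ell\T$, let $\gamma_z\subset z+\Acal$ be a circuit as in the lemma, chosen by a fixed translation covariant rule. Recall that $\ell\asymp L$. Two geometric observations are used in both cases.

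First, if $z$ and $z'=z+2\ell e_i$ are good, then $\gamma_z$ and $\gamma_{z'}$ have a common site. Indeed, their interiors both contain $z+\ell e_i$, and neither interior contains the other.

Second, let $\Gamma$ be the union of the polygonal curves $\gamma_z$, and call the components of $\R^2\setminus\Gamma$ \emph{faces}. Tile the plane by the rhombi
\[
Q_z=z+\{a_1e_1+a_2e_2:\ |a_1|,|a_2|\le\ell\},\qquad z\in2\ell\T.
\]
A face that meets a good tile $Q_z$ lies inside $\gamma_z$. Any other face is covered by the tiles of one bad cluster. So all faces are almost surely bounded. If $\Delta$ denotes $1$ plus the largest diameter of a face meeting $2Q_0$, then $\Delta\lesssim\ell(1+Z)$, and \eqref{peierls} gives
\begin{equation}\label{faces}
\E\Delta^4\lesssim\ell^4 .
\end{equation}
We write $y_f$ for the barycenter of a face $f$, and $T_x$ for the open triangle with vertices $x$, $x+e_1$, $x+e_2$.

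\begin{lemma}[Upper bound]\label{lem:upper}
Under {\rm(H$_1$)}, $\Ecal_k(\xi)\lesssim\e^{-5/2}L^{2k-2}|\xi|^2$ for $k=1,2$.
\end{lemma}

\begin{proof}
We use the circuits of Lemma \ref{lem:strong} with $m=5/2$, which is allowed because $5/2>43/18$. Let $H$ be the homogeneous polynomial of degree $k$ with $\nabla^kH=\xi$. For a face $f$, let $q_f$ be the Taylor polynomial of $H$ of degree $k-1$ at $y_f$.

To each peg $P$ assign, in a periodic way, an open triangle of $\T$ whose vertices include all the sites to which $P$ is attached. Put $q_P=q_f$, where $f$ is the face containing this triangle. Define $q_x$ in the same way from $T_x$. If $x\notin\Gamma$, the six triangles at $x$ lie in one face, so
\begin{equation}\label{same}
q_P=q_x\quad\mbox{for every $P$ attached to }x\notin\Gamma .
\end{equation}

From the open disk of radius $3$ concentric with $P$, remove the other pegs and the disks $\overline{B(x,r_0+b)}$ for which $P$ is not attached to $x$. The resulting open sets cover the plane. Let $\{\chi_P\}$ be a smooth periodic partition of unity subordinate to them. With $\varphi_x$ from Lemma \ref{lem:keller}, define
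\[
\psi_0=\sum_P\chi_Pq_P,\qquad\psi=\psi_0+\sum_{x\in\Gamma\cap\T}\varphi_x\,(q_x-\psi_0).
\]
Then $\psi=q_P$ on each peg $P$. Also $\psi=q_x$ on each $D_x$, by \eqref{same} if $x\notin\Gamma$ and by the properties of $\varphi_x$ if $x\in\Gamma$.

Near a point at distance more than $10$ from $\Gamma$, the function $\psi$ is a single polynomial $q_f$, so $\nabla^2\psi=0$. Near any point of $Q_0$, the polynomials that enter the definition of $\psi$ differ from one another by $O(|\xi|\Delta^k)$ in $C^2$. By Lemma \ref{lem:keller},
\[
\int_{Q_0}|\nabla^2\psi|^2\lesssim|\xi|^2\Delta^{2k}\sum_{x\in\Gamma\cap\Lambda_{2\ell}}\delta_x^{-5/2}\lesssim|\xi|^2\Delta^{2k}\e^{-5/2},
\]
since at most $25$ circuits meet $\Lambda_{2\ell}$. In view of \eqref{faces}, the expected energy per unit area is $\lesssim\e^{-5/2}\ell^{2k-2}|\xi|^2$.

The function $q_f-H$ depends only on $y-y_f$. Hence $\psi-H$ is stationary under the translations of $2\ell\T$. By the same estimates it has a finite second moment in $H^2(Q_0)$, so $\nabla^k(\psi-H)$ has mean zero. Finally, we average $\psi$ over the finitely many translates of the coarse lattice in $\T$. This gives an element of $V_k(\xi)$, and by convexity it does not increase the mean energy.
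\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Assume {\rm(H$_1$)} if $k=1$ and {\rm(H$_3$)} if $k=2$. Then $\Ecal_k(\xi)\gtrsim\e^{-5/2}L^{2k-2}|\xi|^2$.
\end{lemma}

\begin{proof}
We use the event of Lemma \ref{lem:weak}. Let $\psi\in V_k(\xi)$ have finite energy. The function $g=\nabla^{k-1}\psi$ takes a constant value $g_x$ on each $D_x$. For good $z$, let $x(z)$ be a closed site of $\gamma_z$, chosen by a fixed rule. For bad $z$, let $x(z)=z$. Put $F(z)=g_{x(z)}$.

Since $g_x$ is the mean of $g$ over $B(x,r_0-b)$, and $\nabla g$ is stationary with mean $\xi$, the increments of $x\mapsto g_x$ are stationary with mean gradient $\xi$. They are square integrable by the Poincar\'e inequality. So is $F(z)-g_z$, which is stationary under $2\ell\T$. Thus Lemma \ref{lem:dual} applies to each component of $F$.

Suppose that $0$ and $z=2\ell e_i$ are good, and put $W=\|\nabla^2\psi\|_{L^2(6Q_0)}$. We claim that
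\begin{equation}\label{claim}
|F(z)-F(0)|\lesssim\e^{5/4}\ell^{1-k}\,W .
\end{equation}
The disks of two adjacent closed sites overlap a common peg. So $q_x$ is the same polynomial $q_S$ for all $x$ in a connected set $S$ of closed sites.

Both $\gamma_0$ and $\gamma_z$ lie in $\Lambda_{5\ell}$, and by (a) each of their maximal closed arcs lies in a large component. Go from $x(0)$ along $\gamma_0$ to a common site of the two circuits, and then along $\gamma_z$ to $x(z)$. If the common site is open, it is weak and is adjacent to a closed arc of each circuit. We therefore obtain a sequence of at most $2N+2$ large components, the first containing $x(0)$ and the last $x(z)$. Two consecutive ones $S,S'$ are either equal or have a common weak neighbor in $\Lambda_{5\ell}$.

In the second case, (b) gives three common $M$-weak neighbors $x_1,x_2,x_3$. Applying Lemma \ref{lem:bend} twice at each of them, we find
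\[
|(q_S-q_{S'})(x_j)|\lesssim\e^{5/4}W,\qquad j=1,2,3.
\]
If $k=1$, this bounds the constant $q_S-q_{S'}$. If $k=2$, we use that the triangle $x_1x_2x_3$ has diameter $\lesssim\ell$ and area $\gtrsim\ell^2$, and get
\[
|\nabla(q_S-q_{S'})|\lesssim\e^{5/4}\ell^{-1}W .
\]
Summing along the sequence proves \eqref{claim}.

Since $\E W^2\lesssim\ell^2\la|\nabla^2\psi|^2\ra$, Lemma \ref{lem:dual} and \eqref{claim} give
\[
\ell^2|\xi|^2\lesssim\e^{5/2}\,\ell^{2-2k}\,\ell^2\,\la|\nabla^2\psi|^2\ra .
\]
This is the assertion.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} give \eqref{goal}, and Theorem \ref{thm:HFS} is proved. For the resistor network the two kinds of circuits exchange their roles.

\begin{proof}[Proof of Theorem \ref{thm:KS}]
For the upper bound we use the circuits of Lemma \ref{lem:weak}. Put $v(x)=\xi\cdot y_f$, where $f$ is the face containing $T_x$. An edge along which $v$ is not constant has an endpoint on $\Gamma$. Its conductance is $0$ if that endpoint is closed, and at most $(2\e)^m$ if it is weak. Each circuit has at most $N$ weak sites, so the energy in $Q_0$ is $\lesssim\e^m\Delta^2|\xi|^2$. The function $v(x)-\xi\cdot x$ is square integrable and stationary under $2\ell\T$. Averaging over the translates of the coarse lattice and using \eqref{faces}, we obtain $c_*\lesssim\e^m$.

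Now let $m>43/18$, and use the circuits of Lemma \ref{lem:strong}. Let $v$ be admissible in \eqref{cond}. Put $F(z)=v(x(z))$, where $x(z)$ is a site of $\gamma_z$ chosen by a fixed rule if $z$ is good, and $x(z)=z$ otherwise. If $0$ and $z=2\ell e_i$ are good, then $x(0)$ and $x(z)$ are joined by a simple path in $\gamma_0\cup\gamma_z$. Since $c_{xx'}^{-1}\le c_x^{-1}+c_{x'}^{-1}$, its resistance is at most $4N\e^{-m}$. Hence
\[
|F(z)-F(0)|^2\lesssim\e^{-m}\sum_{x\sim x',\ x,x'\in\Lambda_{5\ell}}c_{xx'}\,|v(x)-v(x')|^2 .
\]
Lemma \ref{lem:dual} now gives
\[
\ell^2|\xi|^2\lesssim\e^{-m}\ell^2\,\E\sum_{x\sim0}c_{0x}|v(x)-v(0)|^2 ,
\]
and so $c_*\gtrsim\e^m$.
\end{proof}

\end{document}
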